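# A NECESSARY AND SUFFICIENT CONDITION FOR ADMISSIBILITY FOR PARABOLIC EQUATIONS IN $\mathbb R^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the semiflow generated in $H^1(\mathbb R^n)$ by $u_t-\Delta u=F(x,u)$, where $F$ has at most critical Sobolev growth. We attach to $F$ a number $\varrho\in[0,\infty]$, defined in stationary terms, and prove that every ball of radius less than $\varrho$ is strongly admissible in Rybakowski's sense. If $F$ is subcritical, no ball of radius greater than $\varrho$ centred at an equilibrium is admissible. If $F$ is critical, the same is true for admissibility under small perturbations, and an example shows that the perturbations cannot be dropped. We compute $\varrho$ from the essential spectrum and the limit equations. As an application we obtain Conley index formulae for asymptotically linear equations which are not dissipative for large $x$.

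## 1. Introduction

Let $n\ge3$, $2^*:=2n/(n-2)$ and $\beta:=4/(n-2)$. The subject of this paper is the equation

$$u_t-\Delta u=F(x,u):=h(x)+f(x,u),\qquad t>0,\ x\in\mathbb R^n,\tag{1.1}$$

in the phase space $X:=H^1(\mathbb R^n)$. The norms of $X$, $X^*=H^{-1}$ and $L^p$ are denoted by $\|\cdot\|$, $\|\cdot\|_*$ and $|\cdot|_p$, and $B(a,r)$ is a closed ball in $X$. We assume that $h\in X^*$, that $f$ is measurable in $x$, that $f(x,0)=0$, and that

$$|f(x,s)-f(x,t)|\le\big(m(x)+C|s|^\beta+C|t|^\beta\big)|s-t|.\tag{1.2}$$

Here $m\ge1$, and for every $\varepsilon>0$ there is $C_\varepsilon$ with

$$\int mv^2\le\varepsilon\|v\|^2+C_\varepsilon|v|_2^2,\qquad v\in X.\tag{1.3}$$

Thus $F$ may grow like $|u|^{(n+2)/(n-2)}$ and may contain a potential of Kato class. We call $f$ *subcritical* if for every $\varepsilon>0$ there is $C_\varepsilon$ with

$$(f(x,s)-f(x,t))(s-t)\le\big(C_\varepsilon m(x)+\varepsilon|s|^\beta+\varepsilon|t|^\beta\big)(s-t)^2.\tag{1.4}$$

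This holds if (1.2) is true with an exponent smaller than $\beta$. It also holds for $f=-|s|^\beta s$.

Set $P(x,s):=\int_0^sf(x,t)\,dt$ and

$$E(u):=\frac12\int|\nabla u|^2-\int P(x,u),\qquad V(u):=E(u)-\langle h,u\rangle .$$

Equation (1.1) is the $L^2$-gradient flow of $V$. It generates a local semiflow $\pi$ in $X$, whose equilibria are the critical points of $V$.

Our aim is to decide which bounded sets are $\pi$-admissible (Definition 3.1). Admissibility is the compactness hypothesis on which Rybakowski's extension of the Conley index rests [17]. Prizzi [13, Th. 2.4] proved that all bounded sets are admissible when $F(\cdot,0)\in L^2$, $|F_u|\le C(1+|u|^{2/(n-2)})$ and

$$F(x,u)u\le-\nu u^2+b(x)|u|^p+b_0(x),\tag{1.5}$$

with $\nu>0$ and suitably integrable $b$, $b_0$. His proof uses the tail estimates of Wang [20]. The method was extended to almost periodic equations in [14], and to arbitrary domains in $\mathbb R^3$ with subcritical growth in [15]. Kato–Rellich potentials are treated in [9, 7]. Recently Ćwiszewski and Kokocki [8] treated Kato class potentials, with nonlinearities whose Lipschitz constant at infinity lies below the essential spectrum. All these results give sufficient conditions, require a sign or smallness condition for large $x$, and exclude the critical exponent. To our knowledge no characterization was known.

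Ours consists of two conditions:

**(A)** if $w_k\rightharpoonup0$ in $X$ and $E'(w_k)\to0$ in $X^*$, then $w_k\to0$ in $X$;

**(B)** there is $\delta>0$ such that $\liminf E(w_k)\ge0$ whenever $w_k\rightharpoonup0$ and $\|w_k\|\le\delta$.

Suppose that (1.1) has an equilibrium; otherwise admissibility holds vacuously. In Section 3 we prove that, *for subcritical $f$, all bounded sets are admissible if and only if* (A) *and* (B) *hold*. For critical $f$ these conditions remain sufficient, and they exclude explosion in bounded sets. They are then necessary and sufficient for admissibility along all perturbations $h_j\to h$. More precisely, we determine the supremum $\varrho$ of the admissible radii (Theorem 3.4).

In Section 4 we compute $\varrho$. For instance, let the growth exponent be less than $\beta$ and let $f(x,s)\to f_\infty(s)$ as $|x|\to\infty$. Under a differentiability assumption at $s=0$, the criterion becomes

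$$f_\infty'(0)<0\quad\text{and}\quad\int_0^sf_\infty\le0\ \text{ for all }s,$$

whereas (1.5) forces $f_\infty(s)s\le-\nu s^2$. We do not characterize unperturbed admissibility at the critical exponent. We prove instead that no characterization by the linearization and the limit equations exists (Proposition 4.3). Section 5 carries the index formulae of [13] over to equations that may violate (1.5).

Several ideas come from elsewhere. Properness of elliptic operators was described through limit problems by Rabier and Stuart [16] and by V. and A. Volpert [19]. Palais–Smale sequences along a single parabolic orbit were studied by Feireisl and Petzeltová [10] and, for critical growth, by Ishiwata [12]. We use a splitting of Brezis–Lieb type [6], the separation of frequencies familiar from Gérard's work [11], and the energy identity in the manner of Ball [2].

## 2. The semiflow

Local well-posedness at critical growth is known in various settings, see [1]. We give a proof that covers (1.2) and yields the estimates needed later.

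The functions $f_j$ always satisfy (1.2) with the same $m$ and $C$, and $E_j$, $V_j$, $\pi_j$ correspond to $(f_j,h_j)$. We write $(f_j,h_j)\to(f,h)$ if $f_j\to f$ pointwise and $h_j\to h$ in $X^*$. Constants $c$, $K$ never depend on $j$, but $K$ may depend on the bounded set under consideration.

Put $[v]:=(\int mv^2)^{1/2}+|v|_{2^*}\le c\|v\|$. The Hölder and Sobolev inequalities give

$$\int(m+|u|^\beta)|v||\varphi|\le c(1+\|u\|^\beta)\,[v]\,\|\varphi\|.\tag{2.1}$$

So $E\in C^1(X)$, and $E'$ is Lipschitz on bounded sets, uniformly in $f$. If $f_j\to f$, then $E_j\to E$ and $E_j'\to E'$ pointwise by dominated convergence, hence uniformly on compact sets. We also need Bernstein's inequality

$$|a|_\infty^\beta\le cM^2\|a\|^\beta\qquad\text{if }\operatorname{supp}\hat a\subset\{|\xi|\le M\}.\tag{2.2}$$

Call two bounded sequences $(a_j)$, $(b_j)$ in $X$ *disjoint* if $[\min(|a_j|,|b_j|)]\to0$. This happens in two cases.

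* **(D1)** $a_j=a$ is fixed and $b_j\rightharpoonup0$. Apply dominated convergence along a.e. convergent subsequences.
* **(D2)** $\hat a_j$ is supported in $\{|\xi|\le M_j\}$ and $\hat b_j$ in $\{|\xi|\ge M_j'\}$, with $M_j'\to\infty$ and $M_j/M_j'\to0$. Indeed $|b_j|_2\le K/M_j'$, so $\int mb_j^2\to0$ by (1.3), and $\int|a_j|^\beta b_j^2\le K(M_j/M_j')^2$ by (2.2).

**Lemma 2.1.** *If $(a_j)$ and $(b_j)$ are disjoint, then $\int|f_j(x,a_j)b_j|\to0$ and*

$$\|E_j'(a_j+b_j)-E_j'(a_j)-E_j'(b_j)\|_*\to0,$$

$$E_j(a_j+b_j)-E_j(a_j)-E_j(b_j)-\int\nabla a_j\cdot\nabla b_j\to0.$$

*Proof.* Let $\mu=\min(|a|,|b|)$ and $\eta=|a|+|b|$. By (1.2),

$$|f(x,a+b)-f(x,a)-f(x,b)|\le c(m+\eta^\beta)\mu,$$

$$|f(x,a)b|+|P(x,a+b)-P(x,a)-P(x,b)|\le c(m+\eta^\beta)\mu\eta .$$

Now use (2.1). $\square$

In particular, if $(f_j,h_j)\to(f,h)$ and $w_j\rightharpoonup0$, then (D1) gives

$$\begin{gathered}V_j(u+w_j)=V(u)+E_j(w_j)+o(1),\\ V_j'(u+w_j)=V'(u)+E_j'(w_j)+o(1)\ \text{ in }X^*,\qquad E_j'(w_j)\rightharpoonup0.\end{gathered}\tag{2.3}$$

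Let $\lambda(u)$ be the least $\lambda$ such that $\int(1+m+2C|u|^\beta)v^2\le\frac12\|v\|^2+\lambda|v|_2^2$ for all $v\in X$. By (1.3) and the Sobolev inequality there is $\varepsilon_0>0$ such that

$$\lambda(u'+u'')\le c(1+|u'|_\infty^\beta)\qquad\text{if }|u''|_{2^*}\le\varepsilon_0.\tag{2.4}$$

Hence $\lambda$ is locally bounded on $X$. By (1.2), the inequality

$$\langle V'(u)-V'(v),u-v\rangle\ge\tfrac12\|u-v\|^2-\Lambda|u-v|_2^2\tag{2.5}$$

holds with $\Lambda=\max(\lambda(u),\lambda(v))$.

Call a set *tame* if (2.5) holds on it with a single constant $\Lambda\ge1$. Every compact set has a neighbourhood which is tame for all $f$ simultaneously. If $f$ is subcritical, every bounded set is tame. On a convex tame set, integration of (2.5) gives

$$V(v)\ge V(u)+\langle V'(u),v-u\rangle+\tfrac14\|v-u\|^2-\tfrac\Lambda2|v-u|_2^2.\tag{2.6}$$

A *solution* on an interval $I$ is a function $u\in C(I;X)\cap H^1_{\rm loc}(I;L^2)$ with $\dot u=-V'(u)$. Under the hypotheses of [13] these are the solutions considered there.

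**Lemma 2.2.** *Every $u_0\in X$ is the initial value of a unique maximal solution, and*

$$V(u(s))-V(u(t))=\int_s^t|\dot u|_2^2.\tag{2.7}$$

*Proof.* Let $B$ be a tame closed ball centred at $u_0$. Put $\Phi:=V+\frac\Lambda2|\cdot|_2^2$ on $B$ and $\Phi:=+\infty$ on $L^2\setminus B$. Then $\Phi$ is convex by (2.6). It is lower semicontinuous on $L^2$, because $B$ is weakly compact in $X$.

By [5, Th. 3.6 and Prop. 3.12], the problem $\dot u+\partial\Phi(u)\ni\Lambda u$, $u(0)=u_0$, has a solution in $H^1(0,1;L^2)$, and $\Phi(u)$ is absolutely continuous with derivative $(\Lambda u-\dot u,\dot u)_{L^2}$. This is (2.7). Since $u$ is continuous in $L^2$ and $V(u)$ is continuous, (2.6) shows that $u$ is continuous in $X$. So $u$ stays for some time in the interior of $B$, where the inclusion reads $\dot u=-V'(u)$. Uniqueness follows from (2.5) and Gronwall's lemma. $\square$

We say that $\pi$ *does not explode* in $B$ if every maximal solution that stays in $B$ is global. The logarithm in the next lemma is needed only for Proposition 4.3.

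**Lemma 2.3.** *Put $\ell(d):=(1+d^2)\log(e+d)$. Let $B$ be bounded, and suppose that (2.5) holds with*

$$\Lambda=\Lambda_0\big(\ell(|V'(u)|_2)+\ell(|V'(v)|_2)\big)$$

*for all $u,v\in B$ with $V'(u),V'(v)\in L^2$. Then $\pi$ does not explode in $B$, and every solution $u\colon[0,T)\to B$ satisfies*

$$|\dot u(t)|_2\le K,\qquad\|u(t)-u(s)\|\le K|t-s|^{1/2}\qquad(s,t\ge1).$$

*The constant $K$ depends only on $\Lambda_0$ and on bounds for $\|\cdot\|$ and $|V|$ on $B$.*

*Proof.* Let $d:=|\dot u|_2$. By (2.7), $\int_0^Td^2\le K$. For $y:=u(\cdot+\sigma)-u$, inequality (2.5) gives $\frac d{dt}|y|_2^2\le2\Lambda|y|_2^2$. Compact pieces of the orbit are tame. Integrating, dividing by $\sigma$ and letting $\sigma\to0$, we obtain on such a piece

$$d(t)\le e^{\Lambda(t-s)}d(s)\qquad\text{for a.e. }s<t.\tag{2.8}$$

Thus $d$ is locally bounded on $(0,T)$. The same argument, with the $\Lambda$ of the hypothesis, gives $d(t)\le d(s)\exp\big(2\Lambda_0\int_s^t\ell(d)\big)$. Hence $z:=\log(e+d)$ satisfies

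$$z(t)\le z(s)+2\Lambda_0\int_s^t(1+d^2)z .$$

By Gronwall's lemma, $z(t)\le Kz(s)$ for $0<t-s\le1$.

Fix $0<\tau\le1$ with $\tau<T$. For $t\ge\tau$ we can choose $s\in(t-\tau,t)$ with $d(s)^2\le K/\tau$. So $d\le K_\tau$ a.e. on $[\tau,T)$. The bound holds everywhere, because $V'(u(t))$ is continuous in $X^*$. Now (2.5) gives

$$\|u(t)-u(s)\|^2\le K_\tau|u(t)-u(s)|_2\le K_\tau|t-s|\qquad(s,t\ge\tau).$$

If $T<\infty$, it follows that $u$ has a limit in $X$ at $T$ and can be continued. $\square$

**Proposition 2.4.** *Let $(f_j,h_j)\to(f,h)$, let $u$ be a solution for $(f,h)$ on $[0,T]$, and let $u_j$ be maximal solutions for $(f_j,h_j)$ with $u_j(0)\to u(0)$. Then $u_j$ is defined on $[0,T]$ for large $j$, and $u_j\to u$ in $C([0,T];X)$. In particular, $\pi$ is a local semiflow.*

*Proof.* Choose $\varepsilon$ so that the closed $2\varepsilon$-neighbourhood of $u([0,T])$ is tame for all $f$. Let $\tau_j\le T$ be maximal with $\|u_j-u\|\le\varepsilon$ on $[0,\tau_j)$. By Lemma 2.3, $u_j$ is defined at $\tau_j$. On $[0,\tau_j]$,

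$$\tfrac12\tfrac d{dt}|u_j-u|_2^2\le\Lambda|u_j-u|_2^2+\varepsilon\|V_j'(u)-V'(u)\|_*,$$

so $|u_j-u|_2\to0$ uniformly there.

Let $t_j\le\tau_j$ and $t_j\to t$. Then $u_j(t_j)\rightharpoonup u(t)$. By (2.7) and weak lower semicontinuity of $\int|\dot u_j|_2^2$, we have $\limsup V_j(u_j(t_j))\le V(u(t))$. Inequality (2.6) on $B(u(t),2\varepsilon)$ now gives $u_j(t_j)\to u(t)$ in $X$. The choice $t_j=\tau_j$ shows that $\tau_j=T$ for large $j$, and uniform convergence follows. $\square$

## 3. A criterion for admissibility

The following notion is due to Rybakowski [17].

**Definition 3.1.** *A closed set $N\subset X$ is* $\{\pi_j\}$-admissible *if, whenever $t_j\to\infty$ and $u_j\pi_j[0,t_j]\subset N$, the sequence $(u_j\pi_jt_j)$ has a convergent subsequence. If $\pi_j=\pi$ for all $j$, then $N$ is called* $\pi$-admissible. *If moreover $\pi$ does not explode in $N$, it is called* strongly $\pi$-admissible.

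With the continuation of the index in mind, we work with a sequence $(f_j,h_j)\to(f,h)$. A constant sequence gives the case of a single equation. Below, $(j_k)$ denotes a strictly increasing sequence of indices.

Let $R_*\in[0,\infty]$ be the infimum of the numbers $s>0$ for which there are $(j_k)$ and $(w_k)$ with

$$w_k\rightharpoonup0,\qquad E_{j_k}'(w_k)\to0,\qquad\|w_k\|\to s.$$

As usual $\inf\emptyset=\infty$, so for a single equation (A) means $R_*=\infty$. Condition (B) is now understood with $E_{j_k}(w_k)$ in place of $E(w_k)$, for all $(j_k)$. We define

$$\varrho:=\begin{cases}R_*&\text{if (B) holds,}\\0&\text{otherwise.}\end{cases}$$

This number does not depend on $h_j$ or $h$. We shall repeatedly make diagonal choices, using that the weak topology is metrizable on bounded subsets of $X$.

The first proposition takes care of critical growth.

**Proposition 3.2.** *Let $B$ be a closed ball of radius $r<R_*$. There are $K$ and $j_0$ such that*

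$$\lambda(u)\le K\big(1+|V_j'(u)|_2^2\big)$$

*whenever $j\ge j_0$, $u\in B$ and $V_j'(u)\in L^2$.*

*Proof.* Let $Q_N$ be the Fourier projection onto $\{|\xi|>N\}$. By (2.2) and (2.4), it suffices to find $K$ and $j_0$ such that $|Q_Nu|_{2^*}\le\varepsilon_0$ for $N=K(1+|V_j'(u)|_2)$. If this is impossible, there are $(j_k)$ and $u_k\in B$ with

$$\|Q_{N_k}u_k\|\ge c>0,\qquad N_k:=k^{2k}D_k,\qquad D_k:=1+|V_{j_k}'(u_k)|_2 .$$

One of the $k$ frequency bands $k^{2i}D_k<|\xi|\le k^{2i+2}D_k$, $0\le i<k$, carries at most $1/k$ of $\|u_k\|^2$. Write it as $M_k/k<|\xi|\le kM_k$, so that $M_k\ge kD_k$. Put

$$z_k:=(1-Q_{M_k/k})u_k,\qquad w_k:=Q_{kM_k}u_k .$$

Then $u_k-z_k-w_k\to0$ in $X$, $w_k\rightharpoonup0$ and $\|w_k\|\ge c$. Also $\limsup\|w_k\|\le r$, since the projections $Q_{kM_k}$ of the centre of $B$ tend to $0$. We show that $E_{j_k}'(w_k)\to0$, which contradicts $r<R_*$.

Let $\|\varphi_k\|\le1$, and write $\varphi_k=\varphi_k'+\varphi_k''$ with $\varphi_k''=Q_{M_k}\varphi_k$. The pairs $(z_k,w_k)$, $(\varphi_k',w_k)$ and $(z_k,\varphi_k'')$ have disjoint Fourier supports and satisfy (D2). By Lemma 2.1,

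$$\langle E_{j_k}'(w_k),\varphi_k'\rangle\to0,\qquad\langle E_{j_k}'(z_k),\varphi_k''\rangle\to0,$$

and therefore

$$\langle E_{j_k}'(w_k),\varphi_k''\rangle=\langle V_{j_k}'(u_k),\varphi_k''\rangle+\langle h_{j_k},\varphi_k''\rangle+o(1).$$

The first term on the right is at most $D_k/M_k\le1/k$ in modulus. The second tends to $0$ because $\varphi_k''\rightharpoonup0$. $\square$

For the converse we need to know that solutions leave an approximate equilibrium slowly.

**Lemma 3.3.** *Let $B$ be a tame closed ball, let $a\in B$, and let $v\colon[0,t]\to B$ be a solution. Then*

$$\|v(t)-a\|\le Ke^{\Lambda t}\big(\|v(0)-a\|+\|V'(a)\|_*\big).$$

*Proof.* Put $z:=v-a$. By (2.5), $\frac d{dt}|z|_2^2\le2\Lambda|z|_2^2+\|V'(a)\|_*^2$. This proves the estimate for $|z(t)|_2$. Moreover,

$$V(v(t))\le V(v(0))\le V(a)+\|V'(a)\|_*\|z(0)\|+K\|z(0)\|^2 .$$

Combine this with (2.6) for the pair $a$, $v(t)$. $\square$

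We can now prove the main result.

**Theorem 3.4.** *Let $(f_j,h_j)\to(f,h)$.*

(i) *Every closed ball of radius $r<\varrho$ is $\{\pi_j\}$-admissible, and for large $j$ the semiflow $\pi_j$ does not explode in it.*

(ii) *Let $u_0$ be an equilibrium of $\pi$ and let $r>\varrho$. Then there are $(j_k)$ and $h_k'\to h$ such that $B(u_0,r)$ is not admissible for the sequence of semiflows defined by $(f_{j_k},h_k')$. If (1.4) holds uniformly in $j$, or if* (B) *fails, one can take $h_k'=h_{j_k}$.*

*Proof of* (i). Let $B=B(a,r)$. By Proposition 3.2, Lemma 2.3 applies in $B$, uniformly for large $j$. This proves the statement on explosion.

Let $u_j\colon[-T_j,0]\to B$ be solutions of $\pi_j$, with $T_j\to\infty$. On $[1-T_j,0]$ they are uniformly Lipschitz in $L^2$ and uniformly Hölder in $X$. By the Arzelà–Ascoli theorem we can pass to a subsequence such that $u_j(t)\rightharpoonup u(t)$ for all $t\le0$ and such that, with $w_j:=u_j-u$, the limits

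$$\rho(t):=\lim\|w_j(t)\|,\qquad\mathcal E(t):=\lim E_j(w_j(t))$$

exist and are continuous. The function $u$ inherits the Lipschitz and Hölder bounds, and by (2.3) it is a solution of $\pi$. Since $\|u_j-a\|^2=\|u-a\|^2+\|w_j\|^2+o(1)$, we have $\rho\le r$. Also $|\mathcal E|\le K\rho^2$. We must show that $\rho(0)=0$.

Subtract the identities (2.7) for $u_j$ and $u$. By (2.3), and since $\dot u_j\rightharpoonup\dot u$ in $L^2_{\rm loc}(L^2)$,

$$\mathcal E(s)-\mathcal E(t)=\lim\int_s^t\big(|\dot u_j|_2^2-|\dot u|_2^2\big)=\lim\int_s^t|\dot w_j|_2^2 .$$

Again by (2.3), $\dot w_j(t)+E_j'(w_j(t))\to0$ in $X^*$. Fatou's lemma gives

$$\mathcal E(s)-\mathcal E(t)\ge\int_s^t\vartheta^2,\qquad\vartheta(t):=\liminf\|E_j'(w_j(t))\|_*.\tag{3.1}$$

Thus $\mathcal E$ is nonincreasing. As it is bounded, there are $t_k\to-\infty$ with $\vartheta(t_k)\to0$. Choose $(j_k)$ so that

$$w_{j_k}(t_k)\rightharpoonup0,\qquad E_{j_k}'(w_{j_k}(t_k))\to0,\qquad\|w_{j_k}(t_k)\|-\rho(t_k)\to0 .$$

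Since $r<R_*$, we obtain $\rho(t_k)\to0$. Hence $\mathcal E(t_k)\to0$, and $\mathcal E\le0$ everywhere. By (B), it follows that $\mathcal E(t)=0$ whenever $\rho(t)<\delta$. So $\{\mathcal E=0\}$ is a nonempty interval $(-\infty,t^*]$.

By (3.1), $\vartheta=0$ a.e. on this interval. Since $r<R_*$, $\vartheta(t)=0$ implies $\rho(t)=0$. By continuity $\rho(t^*)=0$. If $t^*<0$, then $\rho<\delta$ slightly to the right of $t^*$, so $\mathcal E=0$ there, which is absurd. Therefore $\rho(0)=0$.

*Proof of* (ii). Suppose first that (B) holds, so that $r>R_*$. Take $(j_k)$ and $w_k\rightharpoonup0$ with $E_{j_k}'(w_k)\to0$ and $\|w_k\|\to s\in(0,r)$. The sequence $a_k:=u_0+w_k$ has no convergent subsequence, and $V_{j_k}'(a_k)\to0$ by (2.3). The point $a_k$ is an equilibrium for $(f_{j_k},h_k')$, where $h_k':=h_{j_k}+V_{j_k}'(a_k)$. This proves the first assertion.

If (1.4) holds uniformly, then $B(u_0,r)$ is tame uniformly in $j$. Lemmas 2.3 and 3.3 give $t_k\to\infty$ such that $a_k\pi_{j_k}t-a_k\to0$ uniformly for $t\in[0,t_k]$. So $B(u_0,r)$ is not $\{\pi_{j_k}\}$-admissible.

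Suppose now that (B) fails. Decreasing $r$, we may assume that $B:=B(u_0,r)$ is tame for all $f$. Assume, for a contradiction, that $B$ is admissible for every subsequence of $(\pi_j)$.

Fix $\delta\in(0,r)$. There are $\eta>0$, $(j_k)$ and $w_k\rightharpoonup0$ with $\|w_k\|\le\delta$ and $E_{j_k}(w_k)\le-\eta$. Let $v_k(t):=(u_0+w_k)\pi_{j_k}t$, and let $\tau_k\in(0,\infty]$ be the first time at which $v_k$ reaches $\partial B$. By Lemma 3.3,

$$\liminf\tau_k\ge\Lambda^{-1}\log\frac r{K\delta}.\tag{3.2}$$

We claim that $v_k(s_k)\rightharpoonup u_0$ for every bounded sequence $s_k\le\tau_k$. By (2.7), the functions $v_k(\min(t,\tau_k))$ are uniformly Hölder in $L^2$. Along a subsequence, $s_k\to s$ and these functions converge, locally uniformly in the weak topology of $X$, to a $B$-valued function $v$. On $[0,s]$ we have $\dot v\in L^2(L^2)$, $\dot v=-V'(v)$ by (2.3), and $v(0)=u_0$. By (2.5) and Gronwall's lemma, $v=u_0$ on $[0,s]$. This proves the claim.

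If $\tau_k\to\infty$ along a subsequence, we can choose $s_k\to\infty$, $s_k\le\tau_k$, so slowly that $v_k(s_k)\rightharpoonup u_0$. By admissibility a subsequence converges strongly. This is impossible, since $V_{j_k}(v_k(s_k))\le V(u_0)-\eta+o(1)$ by (2.3) and (2.7).

Hence $(\tau_k)$ is bounded, and $v_k(\tau_k)\rightharpoonup u_0$. Let $\delta\to0$ and make a diagonal choice. By (3.2) we obtain orbit segments in $B$ whose lengths tend to infinity, and whose endpoints lie on $\partial B$ and converge weakly to $u_0$. This contradicts admissibility. $\square$

**Corollary 3.5.** *If (1.1) has no equilibrium, then no bounded set contains arbitrarily long orbit segments. If it has one, the following are equivalent:*

(a) *conditions* (A) *and* (B) *hold;*

(b) *every bounded sequence with $V'(u_k)\to0$ has a convergent subsequence, and* (B) *holds;*

(c) *for every sequence $h_j\to h$, all closed bounded sets are admissible for the semiflows defined by $(f,h_j)$.*

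*They imply*

(d) *all closed bounded sets are strongly $\pi$-admissible.*

*If $f$ is subcritical, they are equivalent to* (d).

*Proof.* By (2.7), arbitrarily long segments in a bounded set contain points $u_k$ with $|V'(u_k)|_2\to0$. By (2.3), a weak limit of these points is an equilibrium. The equivalence of (a) and (b) also follows from (2.3). The rest is Theorem 3.4. $\square$

*Remark.* The admissibility results of [13, 7, 8] for $n\ge3$ are recovered as follows. Let $|\gamma|\le m$, $L:=-\Delta-\gamma$ and $\inf\sigma_{\rm ess}(L)>0$. Then $L$ is positive definite up to an operator of finite rank. Together with (1.3), this gives

$$\langle Lw_k,w_k\rangle\ge c\|w_k\|^2-o(1)\qquad\text{whenever }w_k\rightharpoonup0.\tag{3.3}$$

Suppose that the $f_j$ are uniformly subcritical, that $h_j\to h$ in $L^2$, and that $F_j(x,u)u\le\gamma u^2+b|u|^p+b_0$. Here $b_0\in L^1$, and $\int|b||w_k|^p\to0$ whenever $w_k\rightharpoonup0$. Use (1.4) on a large ball of $\mathbb R^n$, where $\int mw_k^2\to0$, and use the last inequality outside it. This gives $\langle E_{j_k}'(w_k),w_k\rangle\ge c\|w_k\|^2-o(1)$, so $R_*=\infty$. Applying the same bound to $tw_k$ and integrating over $t\in(0,1)$ gives (B). Thus $\varrho=\infty$.

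## 4. Limit equations

In this section we consider a single equation with constant $m$. We assume that $f$ is differentiable at $s=0$ uniformly in $x$, that is,

$$\sup_x|f(x,s)/s-\gamma(x)|\to0\qquad\text{as }s\to0.\tag{4.1}$$

We put $L:=-\Delta-\gamma$.

Take $y_j\in\mathbb R^n$ and $\mu_j>0$ such that either $\mu_j=1$ and $|y_j|\to\infty$, or $\mu_j\to0$. The functions

$$f^{(j)}(y,s):=\mu_j^{(n+2)/2}f\big(y_j+\mu_jy,\ \mu_j^{-(n-2)/2}s\big)$$

satisfy (1.2) with $\mu_j^2m$ in place of $m$. Along a subsequence, $f^{(j)}(\cdot,s)\to g(\cdot,s)$ weakly$^*$ in $L^\infty$ for every $s$. We call $-\Delta w=g(y,w)$ a *limit equation*. It is considered in $Y:=H^1$ in the first case, and in $Y:=D^{1,2}$, with norm $|\nabla w|_2$, in the second.

**Theorem 4.1.** *If $\inf\sigma_{\rm ess}(L)\le0$, then $\varrho=0$. Otherwise $\varrho$ is the infimum of $\|w\|_Y$ over all nonzero solutions $w$ of all limit equations.*

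*Proof.* By (1.2) and (4.1), for every $\varepsilon>0$,

$$\|E'(w)-Lw\|_*\le\varepsilon\|w\|+C_\varepsilon|w|_{2^*}^{\beta+1},\qquad\big|E(w)-\tfrac12\langle Lw,w\rangle\big|\le\varepsilon\|w\|^2+C_\varepsilon|w|_{2^*}^{2^*}.\tag{4.2}$$

If $\inf\sigma_{\rm ess}(L)<0$, small multiples of a Weyl sequence violate (B).

If $\inf\sigma_{\rm ess}(L)=0$, take $w_k\rightharpoonup0$ with $\|w_k\|=1$ and $Lw_k\to0$. Put $W_N:=N^{-1/2}(w_{k_1}+\dots+w_{k_N})$, where $k_1<\dots<k_N$ are chosen successively large enough. Then $W_N\rightharpoonup0$, $\|W_N\|\to1$ and $LW_N\to0$. The Brezis–Lieb lemma [6] also gives $|W_N|_{2^*}^{2^*}\le cN^{1-2^*/2}+o(1)\to0$. By (4.2), $E'(sW_N)\to0$ for every $s>0$. Hence $R_*=0$.

Now let $\inf\sigma_{\rm ess}(L)>0$. Then (B) follows from (3.3) and (4.2). Suppose that $w_k\rightharpoonup0$, $E'(w_k)\to0$ and $\|w_k\|\to s>0$. By (3.3) and (4.2), $(w_k)$ does not tend to $0$ in $L^{2^*}$. By the theorem of Solimini [18] (see also [11]), a bounded sequence in $D^{1,2}$ with this property has a subsequence such that

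$$\tilde w_k:=\mu_k^{(n-2)/2}w_k(y_k+\mu_k\,\cdot)\rightharpoonup w\ne0\quad\text{in }D^{1,2}$$

for suitable $y_k$, $\mu_k$. Since $|\tilde w_k|_2=|w_k|_2/\mu_k$, the $\mu_k$ are bounded. So we may assume that either $\mu_k\to0$ or $\mu_k=1$. In the latter case $|y_k|\to\infty$, because $w_k\rightharpoonup0$.

We have $\tilde w_k\to w$ in $L^{\beta+1}_{\rm loc}$. Approximating $w$ by simple functions and using (1.2), we see that $f^{(k)}(\cdot,\tilde w_k)\to g(\cdot,w)$ in distributions. Thus $w$ solves a limit equation, and $\|w\|_Y\le s$.

Conversely, let $w\neq0$ solve the limit equation given by $(y_j,\mu_j)$. For $\varphi\in C_c^\infty$ put $\varphi_j:=\mu_j^{-(n-2)/2}\varphi((\cdot-y_j)/\mu_j)$. Then $\varphi_j\rightharpoonup0$ and $\|\varphi_j\|\to\|\varphi\|_Y$. The functions $f^{(j)}(\cdot,\varphi)$ are supported in a fixed ball and converge weakly$^*$ in $L^\infty$ to $g(\cdot,\varphi)$. By Rellich's theorem they converge strongly in $Y^*$. Hence

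$$\limsup\|E'(\varphi_j)\|_*\le\|\Delta\varphi+g(\cdot,\varphi)\|_{Y^*}.$$

The right side tends to $0$ as $\varphi\to w$ in $Y$. A diagonal choice gives $R_*\le\|w\|_Y$. $\square$

**Corollary 4.2.** *Assume in addition that (1.2) holds with an exponent less than $\beta$, and that $f(x,s)\to f_\infty(s)$ as $|x|\to\infty$ for every $s$. Put $P_\infty(s):=\int_0^sf_\infty$. Then $\varrho=\infty$ if and only if*

$$f_\infty'(0)<0\qquad\text{and}\qquad P_\infty(s)\le0\ \text{ for all }s\in\mathbb R.$$

*If (1.1) has an equilibrium, this is necessary and sufficient for all closed bounded sets to be $\pi$-admissible.*

*Proof.* By (4.1), $f_\infty'(0)$ exists and is the limit of $\gamma$ at infinity. So $\inf\sigma_{\rm ess}(L)=-f_\infty'(0)$. When $\mu_j\to0$ we have $g=0$, and there is no nonzero solution. The only other limit equation is $-\Delta w=f_\infty(w)$.

Its solutions in $H^1$ satisfy the Pohozaev identity $(n-2)|\nabla w|_2^2=2n\int P_\infty(w)$, so they vanish if $P_\infty\le0$. If instead $f_\infty'(0)<0$ and $P_\infty(\zeta)>0$ for some $\zeta$, we use the theorem of Berestycki and Lions [3, Th. 1]. For a nonlinearity of subcritical growth with these two properties, it gives a nonzero $H^1$ solution with the sign of $\zeta$. $\square$

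For example, let $n=3$, $h=0$ and $f=s(1-s)(s-\theta)$ with $0<\theta<1$. All bounded sets are admissible exactly when $\theta\ge1/2$, although (1.5) fails for every $\theta$.

We now show that subcriticality cannot be removed from the last assertion of Corollary 3.5.

**Proposition 4.3.** *Let $h=0$. There are two smooth nonlinearities satisfying (1.2) and (4.1), with the same operator $L$, the same limit equations and $\varrho<\infty$, such that all closed bounded sets are strongly admissible for the first, while some ball is not admissible for the second.*

*Proof.* Let $D$ be the unit ball of $\mathbb R^n$. Let $W$ be the Newtonian potential of a nonnegative function in $C_c^\infty(D)$, scaled so that $W\ge1$ on $D$, and put $q:=-\Delta W/W$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi(s)=0$ for $|s|\le\frac12$ and $\chi(s)=1$ for $|s|\ge1$. Set

$$x_j:=(3j,0,\dots,0),\qquad\mu_j:=\exp(-e^{4j}),\qquad q_j(x):=\mu_j^{-2}q\big((x-x_j)/\mu_j\big).$$

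For a large $j_0$ and a sequence $\theta_j\to1$, define

$$f(x,s):=-s+\sum_{j\ge j_0}\theta_j\,q_j(x)\,\chi\big(\mu_j^{(n-2)/2}s\big)\,s .$$

Then $|f_s|\le1+c|s|^\beta$ and $L=-\Delta+1$. The limit equations do not depend on the choice of $\theta_j\to1$. One of them is $-\Delta w=q\chi(w)w$, which is solved by $W$. So $\varrho<\infty$.

*First choice: $\theta_j=1-1/j$.* Recall that if $\Psi>0$ and $-\Delta\Psi\ge p\Psi$, then $\int pv^2\le|\nabla v|_2^2$. With $W_j:=W((\cdot-x_j)/\mu_j)$ this gives $\int q_jv^2\le|\nabla v|_2^2$.

Next take $\Psi:=1+\sum2jW_j$. For $j_0$ large we have $\sum_{i\ne j}2iW_i\le1$ on $\operatorname{supp}q_j$, and hence $\theta_j\Psi\le2jW_j$ there. Thus $-\Delta\Psi\ge\sum\theta_jq_j\Psi$. It follows that $\langle E'(u),u\rangle\ge|u|_2^2$, so all solutions satisfy

$$|u(t)|_2\le e^{-t}|u(0)|_2.\tag{4.3}$$

We verify the hypothesis of Lemma 2.3 on $B(0,R)$. Let $u\in B(0,R)$ and $d:=|E'(u)|_2<\infty$. Let $\eta_j$ equal $1$ for $|x-x_j|\le\mu_j$, vanish for $|x-x_j|\ge e^j\mu_j$, and be affine in $\log|x-x_j|$ in between. Then

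$$\langle E'(u),\eta_j^2u\rangle\ge|\nabla(\eta_ju)|_2^2-\theta_j\int q_ju^2-\int|\nabla\eta_j|^2u^2\ge\frac1j\int q_ju^2-\frac K{j^2},$$

by Hardy's inequality. Since $|\eta_j^2u|_2\le Ke^j\mu_j$, we get

$$\int q_ju^2\le K\big(je^j\mu_jd+1/j\big).\tag{4.4}$$

Let $p_j(u)$ equal $q_j$ where $\mu_j^{(n-2)/2}|u|\ge\frac12$, and $0$ elsewhere. Then $\int p_j(u)^{n/2}\le c\int q_ju^2$. With $z=u-v$ we have

$$\langle E'(u)-E'(v),z\rangle\ge\|z\|^2-c\sum_j\int\big(p_j(u)+p_j(v)\big)z^2 .$$

Apply Sobolev's inequality on the disjoint balls $x_j+D$. If $\varepsilon_1$ is small, the terms $p_j(u)$ with $\int q_ju^2\le\varepsilon_1$ together contribute at most $\frac14\|z\|^2$.

For any other $j$, (4.4) shows that either $j\le j_1(R)$ or $\mu_j^{-1}\le Kje^jd$. In the second case, if $j_1$ is large, the definition of $\mu_j$ gives $j^2e^{2j}\le\log(e+d)$. In both cases $p_j(u)\le c\mu_j^{-2}\le K\ell(d)$. The terms $p_j(v)$ are treated in the same way, so Lemma 2.3 applies.

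Consequently there is no explosion in $B(0,R)$, and solutions in this ball have $|\dot u(t)|_2\le K$ for $t\ge1$. Now (2.5) with $v=0$, together with (4.3), gives $\|u(t)\|^2\le Ke^{-t}$. So $B(0,R)$ is strongly admissible.

*Second choice:* $\theta_j:=\min\{|\nabla v|_2^2+\mu_j^2|v|_2^2:\ v\in X,\ \int qv^2=1\}$. Then $\theta_j\ge1$, and approximating $W$ by test functions shows that $\theta_j\to1$. Let $v_j>0$ be the multiple of a minimizer with $\min_{\overline D}v_j=1$. It solves $-\Delta v_j+\mu_j^2v_j=\theta_jqv_j$. By Harnack's inequality $v_j\le c$ on $D$, and hence $v_j\le c|y|^{2-n}$.

Put $u_j:=\mu_j^{-(n-2)/2}v_j((\cdot-x_j)/\mu_j)$. For large $j$ we have $u_j\le\frac12$ on $\operatorname{supp}q_i$ for all $i\ne j$, so $u_j$ is an equilibrium. The numbers $\|u_j\|^2=\theta_j\int qv_j^2$ lie between two positive constants, and $u_j\rightharpoonup0$. A ball containing all the $u_j$ is therefore not admissible. $\square$

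## 5. Asymptotically linear equations

Let $h=0$. Let $f$ be globally Lipschitz in $s$, uniformly in $x$, and let it satisfy (4.1). Assume that $f(x,s)/s\to\alpha(x)$ as $|s|\to\infty$, for every $x$. In place of (1.5), assume that there are $f_\infty\in C^1(\mathbb R)$ and $\nu>0$ with

$$\lim_{|x|\to\infty}\ \sup_{s\ne0}\frac{|f(x,s)-f_\infty(s)|}{|s|}=0,\qquad P_\infty(s)\le-\nu s^2.\tag{5.1}$$

This allows $f_\infty$ to be bistable. By (5.1), both $\alpha$ and $\gamma$ have limits at infinity which are at most $-2\nu$. So the negative eigenvalues of $-\Delta-\alpha$ and of $-\Delta-\gamma$ have finite total multiplicities $k_\infty$ and $k_0$. We write $\mathcal K$ for the union of all bounded full orbits, $\mathbf h$ for the Conley index, and $\Sigma^k$ for the homotopy type of the pointed $k$-sphere.

**Theorem 5.1.** *If $\ker(-\Delta-\alpha)=0$, then $\mathcal K$ is compact and $\mathbf h(\pi,\mathcal K)=\Sigma^{k_\infty}$. If $\ker(-\Delta-\gamma)=0$, then $\mathbf h(\pi,\{0\})=\Sigma^{k_0}$. If both kernels are trivial and $k_0\ne k_\infty$, there is a heteroclinic orbit between $0$ and a set of nonzero equilibria.*

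*Proof.* The functions $f_\tau:=\tau f+(1-\tau)\alpha(x)s$, $0\le\tau\le1$, satisfy the hypotheses uniformly in $\tau$. By Corollary 4.2 each has $\varrho=\infty$. If $\tau_j\to\tau$, then $E_{\tau_j}\to E_\tau$ and $E'_{\tau_j}\to E'_\tau$ uniformly on bounded sets. So the sequence $(f_{\tau_j})$ also has $\varrho=\infty$. We show that the sets $\mathcal K_\tau$ are uniformly bounded.

*Step 1.* Suppose that $\|u_j\|\to\infty$ and that $E_{\tau_j}'(u_j)$ is bounded. Every weak limit $v$ of $v_j:=u_j/\|u_j\|$ solves $-\Delta v=\alpha v$, so $v_j\rightharpoonup0$. By (5.1),

$$E_{\tau_j}(u_j)/\|u_j\|^2\ge\tfrac12|\nabla v_j|_2^2+\nu|v_j|_2^2-o(1).$$

Hence $E_{\tau_j}(u_j)\to\infty$.

*Step 2: the equilibria are uniformly bounded.* We use the sliding method [4]. Let $u\ne0$ be an equilibrium for $f_\tau$. Since $|\Delta u|\le m|u|$, the function $u$ is continuous, tends to $0$ at infinity, and satisfies $|u|_\infty\le c|u|_2$.

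Let $g(s)$ be the limit of $f_\tau(x,s)+\nu s$ as $|x|\to\infty$. Its primitive $G$ satisfies $G(s)\le-\nu s^2/2$. There is $R_0$, independent of $\tau$, with $f_\tau(x,s)\le g(s)$ for $s\ge0$ and $|x|\ge R_0$. Let $\phi\colon\mathbb R\to(0,\infty)$ solve $\phi'=\sqrt{-2G(\phi)}$. Then $\phi''+g(\phi)=0$ and $\phi'\ge\sqrt\nu\,\phi$.

Fix a unit vector $\omega$. Put $H:=\{x\cdot\omega\ge R_0\}$ and $\phi_t(x):=\phi(t-x\cdot\omega)$, and define $t_0$ by $\phi(t_0-R_0)=|u|_\infty$. Choose $\delta>0$ with $g'<0$ on $[0,\delta]$. The set $Z:=H\cap\{u\ge\delta\}$ is compact.

If $t\ge t_0$ and $u\le\phi_t$ on $Z$, then $u\le\phi_t$ on $H$, because $u-\phi_t$ is subharmonic where it is positive. This is the case for large $t$. If $u\le\phi_t$ on $H$ and $t>t_0$, the strong maximum principle gives $u<\phi_t$ on $H$, so $t$ can be decreased slightly. Therefore $u\le\phi_{t_0}$ on $H$.

The same argument applies to $-u$, and $\omega$ is arbitrary. Thus

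$$|u(x)|\le c|u|_2\,e^{-\sqrt\nu|x|}.$$

For an unbounded sequence of equilibria, this bound and $v_j\rightharpoonup0$ from Step 1 give $|v_j|_2\to0$. But $|\nabla v_j|_2^2\le m|v_j|_2^2$ and $\|v_j\|=1$, a contradiction.

*Step 3.* By admissibility and (2.7), the limit sets of a bounded full solution $u$ are nonempty and consist of equilibria. So Step 2 gives $|E_\tau(u(t))|\le K$ and $\int_{\mathbb R}|\dot u|_2^2\le K$. The whole space $X$ is tame, uniformly in $\tau$, so (2.8) gives $|E_\tau'(u(t))|_2\le K$ for all $t$. By Step 1, the sets $\mathcal K_\tau$ are uniformly bounded.

A large ball is thus an isolating neighbourhood for all $\tau$, and $\mathcal K$ is compact by admissibility. The index is constant along a continuous family of semiflows with a common isolating neighbourhood which is strongly admissible, also along convergent sequences of parameters [17, Th. I.12.2]. These hypotheses hold by Proposition 2.4 and Theorem 3.4. For the linear equation at $\tau=0$ the index is $\Sigma^{k_\infty}$ [17, Th. I.11.1].

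For the second formula use the homotopy $\tau f+(1-\tau)\gamma(x)s$, which is admissible for the same reasons. By (4.2) and the invertibility of $L$, a small ball contains no equilibrium other than $0$, for any $\tau$. By (2.7) it then contains no other full orbit. Continuation gives $\mathbf h(\pi,\{0\})=\Sigma^{k_0}$.

Finally let $k_0\ne k_\infty$. A set of index $\Sigma^{k_\infty}$ is irreducible, and $\{0\}\subset\mathcal K$ has a different nontrivial index. By [17, Ths. I.11.5 and I.11.6] there is a nonzero full solution in $\mathcal K$ which tends to $0$ in one time direction. By (2.7), its other limit set consists of equilibria of nonzero energy. $\square$
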